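# On the validity of the matrix-element law for operator growth in discrete spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was recently argued that operator matrix elements decaying as $e^{-\gamma|\omega|}$ produce Lanczos coefficients of slope $\alpha=\pi/(\beta+4\gamma)$, whatever the underlying system. We prove this law for discrete spectra, as a limit in the mean, and find its exact range of validity. For levels $E_k\sim ck^a$ it holds when $a<2$ and the transition frequencies are non-resonant, and it fails whenever $a\ge2$. Two standard examples then behave contrary to prediction. The position operator of the quartic oscillator saturates the bound $\alpha\le\pi/\beta$ at every temperature. The particle in a box has no slope at all: its coefficients are superlinear in arithmetic mean and sublinear in geometric mean, at rates set by the Erdős multiplication-table constant.

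---

Thermalisation in isolated quantum systems can be studied through the matrix elements of observables [1] or through the growth of operators in time. The second approach centres on the Lanczos coefficients $b_n$, which are expected to grow as $\alpha n$ with $\alpha\le\pi/\beta$ in units $\hbar=1$ [2]. Sadhasivam, Rost and Althorpe [3] connected the two. They argued that off-diagonal decay $e^{-\gamma|\omega|}$ gives

$$\alpha=\frac{\pi}{\beta+4\gamma},\tag{1}$$

so that algebraic decay saturates the bound. They predicted sub-maximal growth for the quartic oscillator and maximal growth for a particle in a box. Maximal slopes have also been seen numerically in billiards [4].

The argument of [3] replaces sums over levels by integrals and infers $b_n$ from the growth of moments. For smooth spectral functions this inference is supported by the proof of Freud's conjecture [5] and by Riemann–Hilbert analysis [6]. For discrete spectra it can fail, since equally spaced frequencies can give two different slopes [7]. For the thermal anharmonic oscillator, recent work shows that $b_n$ is unbounded but leaves its growth exponent open [8].

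In this letter we determine when (1) holds for a discrete spectrum. The missing ingredient is the number of *distinct* transition frequencies. Constraints of this kind are familiar for orthogonal polynomials on discrete sets with regularly distributed nodes [9]. Here the nodes are differences of eigenvalues, which can be dense and carry very uneven weights.

Let $\hat H$ have eigenvalues $E_k\ge0$, and let $\hat O$ be Hermitian. For a pair of levels write $\omega=\omega_{lk}=E_l-E_k$ and $\bar E=(E_l+E_k)/2$. Up to normalisation, the Wightman autocorrelation function is the Fourier transform of the even measure

$$\mu=\sum_{l,k}w_{lk}\,\delta_{\omega_{lk}},\qquad w_{lk}=e^{-\beta\bar E}|O_{lk}|^2 .$$

Its orthonormal polynomials satisfy $\omega p_n=b_{n+1}p_{n+1}+b_np_{n-1}$, which defines the $b_n$. We write $b_n\simeq\alpha n$ when

$$\frac1n\sum_{m\le n}\Big|\ln\frac{b_m}{\alpha m}\Big|\to0.\tag{2}$$

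This follows from $b_n/n\to\alpha$. In turn it implies $b_n/n\to\alpha$ outside a set of indices of density zero.

We use three conditions.

**(W) Level growth.** $E_k=ck^a[1+O(k^{-\theta})]$ for some $a,c,\theta>0$.

**(D) Decay.** There is a $\gamma\ge0$ such that, for every $\epsilon>0$,

- $|O_{lk}|\le C_\epsilon e^{-\gamma|\omega|+\epsilon\bar E}$ for all pairs;
- $|O_{lk}|\ge e^{-\gamma|\omega|-\epsilon\bar E}$ for all but $o(N^2)$ of the pairs $l,k\le N$ with $l-k$ odd.

**(R) Non-resonance.** Let $Q_N(\Delta)$ count the quadruples of indices at most $N$ with $|\omega_{lk}-\omega_{l'k'}|\le\Delta$. Then $Q_N(N^{-A})=o(N^{4-a})$ for some $A>0$.

Condition (D) allows a parity selection rule, and it requires no smoothness. The case $\gamma=0$ includes algebraic and stretched-exponential decay. By the Borel–Cantelli lemma, (D) holds almost surely for the Gaussian ensembles of [3] with structure function $e^{-\gamma|\omega|}$, when the density of states is a power law.

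Condition (R) is generic for $a<2$. It holds almost surely after arbitrarily small random shifts of the levels (Supplementary Information, SI, Section 2).

**Theorem 1.** *Assume (W) and (D), and let $\alpha=\pi/(\beta+4\gamma)$.*

*(i) If $a<2$ and (R) holds, then $b_n\simeq\alpha n$.*

*(ii) If $a\ge2$, the average in (2) stays bounded away from zero. If $a>2$, then moreover $(b_1\cdots b_n)^{1/n}\le n\exp(-c'n^{a/2-1})$ for some $c'>0$ and all large $n$.*

Part (i) applies to an individual operator, with no ensemble average. The threshold comes from counting. The first $n$ Lanczos steps probe frequencies of order $n$ and need $n$ distinct transitions, while the levels below energy $n$ supply about $n^{2/a}$.

Consider next the anharmonic oscillators, for which $a=2p/(p+2)<2$ when the potential has degree $p$. Here we verify all three conditions.

**Theorem 2.** *Let $\hat H=-d^2/dx^2+V(x)$ and let $\beta>0$. Then $b_n\simeq\pi n/\beta$ in both of the following cases:*

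*(i) $V=x^4+gx^2$ with any real $g$, and $\hat O=\hat x$;*

*(ii) $V=x^p$ with $p\ge6$ even, and $\hat O=c_1\hat x+c_3\hat x^3+\dots+c_{p-3}\hat x^{p-3}$ for Lebesgue-almost every real coefficient vector.*

By rescaling, (i) covers every mass and every positive quartic coupling, including double wells. It determines both the exponent left open in [8] and the slope. The slope is maximal, contrary to the prediction of [3], because the sub-exponential decay of $x_{lk}$ is eventually negligible beside the Boltzmann factor.

The limit $p\to\infty$ is the box, which lies exactly at $a=2$. Take $\hat H=-d^2/dx^2$ on an interval of length $\pi$ with Dirichlet walls, and measure $\hat x$ from the centre. The frequencies $(l-k)(l+k)$ are entries of a multiplication table, so many of them coincide. Define

$$L(n)=(\ln n)^{\delta}(\ln\ln n)^{3/2},\qquad \delta=1-\frac{1+\ln\ln2}{\ln2}\approx0.086 .$$

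We write $\asymp$ for equality up to positive constant factors, which may depend on $\beta$.

**Theorem 3.** *For $\hat O=\hat x$ in the box and every $\beta>0$,*

$$\frac1n\sum_{m\le n}b_m\asymp nL(n),\qquad \ln\frac{n}{(b_1\cdots b_n)^{1/n}}\asymp L(n).$$

*In particular, $\liminf b_n/n=0$ and $\limsup b_n/n=\infty$.*

The same holds for $\hat x$ in a rectangular billiard, where the transverse motion only multiplies $\mu$ by a constant. Hard walls and algebraic decay therefore do not guarantee maximal growth. The thermal bound fails here both termwise and in arithmetic mean. It survives for the geometric mean of $b_m/m$ (Lemma 1).

In summary, off-diagonal decay fixes the Lanczos slope for non-resonant spectra below the threshold $a=2$, and Eq. (1) fails at and above it. These are statements about $n\to\infty$, and they do not contradict the finite-$n$ data of [3,4].

We have not proved convergence at every index, nor treated the stadium or the single operator $\hat x$ for $p\ge6$. Our results concern the $b_n$ and not the late-time Krylov complexity, which for the box is simply periodic because all frequencies are integers.

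---

# Supplementary Information

Throughout, $\tau=\beta/2+2\gamma$, so that $\alpha=\pi/2\tau$. Constants $C$ may change from line to line.

## 1. Hankel determinants and the operator growth rate

Let $h_n$ be the minimum of $\int P^2d\mu$ over monic polynomials of degree $n$. We use the standard identities [10]

$$h_n=h_0(b_1\cdots b_n)^2,\qquad D_n(\mu):=\prod_{j<n}h_j=\frac1{n!}\int\prod_{i<j}(\omega_i-\omega_j)^2\,d\mu^{\otimes n}.\tag{S1}$$

Put

$$F_n(\mu)=n^{-2}\ln D_n(\mu)-\ln n+\tfrac32,\qquad u_m=\ln\frac{b_m}{\alpha m},\qquad U_n=\sum_{m\le n}u_m .$$

Stirling's formula gives

$$F_n(\mu)=\ln\alpha+2n^{-2}\sum_{j<n}U_j+o(1).\tag{S2}$$

Say that $\mu$ has *rate* $\tau$ if $\int e^{s|\omega|}d\mu<\infty$ for all $s<\tau$. Write $E_{\min}=\min(E_l,E_k)$, so that $\bar E=E_{\min}+|\omega|/2$. Condition (D) gives

$$w_{lk}\le C_\epsilon\, e^{-\beta E_{\min}-\tau|\omega|+2\epsilon\bar E}.\tag{S3}$$

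Together with (W), this shows that $\mu$ has rate $\tau$.

**Lemma 1.** *If $\mu$ has rate $\tau$, then $\limsup U_n/n\le0$ and $\limsup F_n(\mu)\le\ln(\pi/2\tau)$.*

*Proof.* Define the Meixner–Pollaczek polynomials by

$$\sum_nq_n(x)z^n=(1+z^2)^{-1/2}e^{x\arctan z}.$$

The leading coefficient of $q_n$ is $1/n!$. Since $|\mathrm{Re}\arctan z|<\pi/4$ in the unit disc, Cauchy's estimate on $|z|^2=n/(n+1)$ gives $q_n(x)^2\le e(n+1)e^{\pi|x|/2}$. The monic polynomial $n!(\pi/2s)^nq_n(2s\omega/\pi)$ therefore shows that

$$h_n\le e(n+1)(n!)^2(\pi/2s)^{2n}\int e^{s|\omega|}d\mu .$$

Take logarithms, let $n\to\infty$ and then $s\uparrow\tau$, and use (S2). ∎

**Lemma 2.** *Let $\mu$ have rate $\tau$, and put $T_n=\sum_{j<n}\int|\omega|p_j^2\,d\mu$. For every real $s<\tau$,*

$$\frac4\pi\sum_{m<n}b_m\le T_n\le2\sum_{m\le n}b_m,\qquad sT_n\le n^2\big[F_n(e^{s|\omega|}\mu)-F_n(\mu)\big].\tag{S4}$$

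*Proof.* The upper bound on $T_n$ follows from $\int|\omega|p_j^2d\mu\le(b_j^2+b_{j+1}^2)^{1/2}$.

For the lower bound, let $A^\pm$ be the positive semidefinite $n\times n$ matrices $\int\max(\pm\omega,0)p_ip_j\,d\mu$. Then $A^+-A^-$ is the truncated Lanczos matrix. Let $S$ be the Toeplitz matrix with symbol $\mathrm{sgn}\cos\vartheta$. It has norm at most one, and $S_{j,j\pm1}=2/\pi$. Hence

$$T_n=\mathrm{tr}(A^++A^-)\ge\mathrm{tr}\,S(A^+-A^-)=\frac4\pi\sum_{m<n}b_m .$$

Finally, $D_n(e^{s|\omega|}\mu)/D_n(\mu)$ is the determinant of the matrix $\int e^{s|\omega|}p_ip_j\,d\mu$. Diagonalise it by an orthogonal change of basis, and apply Jensen's inequality to each eigenvalue. The sum $T_n$ does not depend on the basis, so the last inequality follows. ∎

The next lemma is an unbounded analogue of Simon's theorem that regular measures on an interval have Cesàro-convergent recurrence coefficients [11].

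**Lemma 3.** *If $\mu$ has rate $\tau$ and $F_n(\mu)\to\ln\alpha$, then $b_n\simeq\alpha n$.*

*Proof.* For $0<s<\tau$, the measure $e^{s|\omega|}\mu$ has rate $\tau-s$. Lemmas 1 and 2 give

$$s\limsup T_n/n^2\le\ln\frac{\tau}{\tau-s}.$$

Letting $s\downarrow0$ and using (S4), we get $\sum_{m\le n}b_m\le\alpha n^2/2+o(n^2)$.

By (S2), $\sum_{j<n}U_j=o(n^2)$. Summation by parts gives $\sum_{m\le n}mu_m=nU_n-\sum_{j<n}U_j$. Therefore

$$\Psi_n:=\sum_{m\le n}m(e^{u_m}-1-u_m)\le-nU_n+o(n^2).$$

Since $\sum_{M\le n<2M}U_n=o(M^2)$, some $n$ in this range has $U_n\ge-o(M)$. As $\Psi_n$ is non-decreasing, $\Psi_M=o(M^2)$.

The inequality $|u|\le\epsilon+C_\epsilon(e^u-1-u)$ now gives $\sum_{m\le M}m|u_m|=o(M^2)$. Summing over dyadic blocks yields (2). ∎

## 2. Growth rate for non-resonant spectra

We prove Theorem 1(i). By Lemmas 1 and 3, it suffices to show that $\liminf F_n\ge\ln\alpha$. By (S1), any $n$ distinct frequencies give

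$$\ln D_n\ge\sum_{i\ne j}\ln|\omega_i-\omega_j|+\sum_i\ln\mu(\{\omega_i\}).\tag{S5}$$

We choose these frequencies at random.

*Target distribution.* For a probability density $\rho$, let

$$\mathcal E(\rho)=\iint\ln|x-y|\,\rho(x)\rho(y)\,dx\,dy-\tau\int|x|\rho(x)\,dx .$$

Take the Ullman density [12], which is the law of $2\alpha v\cos\vartheta$ with $v$ uniform on $[0,1]$ and $\vartheta$ uniform on $[0,\pi]$. For arcsine laws on $[-r,r]$ and $[-r',r']$, the mean of $\ln|x-y|$ is $\ln[\max(r,r')/2]$. The double integral is therefore $\ln\alpha-\frac12$. The second term is $2\alpha\tau/\pi=1$, so $\mathcal E(\rho)=\ln\alpha-\frac32$.

Let $\rho_\eta$ be $\rho$ conditioned on $|x|>\eta$. This density is bounded, and $\mathcal E(\rho_\eta)\to\mathcal E(\rho)$ as $\eta\to0$ by dominated convergence.

*Sampling transitions.* Fix a small $\eta$. Draw $X$ from $\rho_\eta$ and, independently, $Y$ uniformly from $[\eta,2\eta]$. Let $k$ be the even integer nearest to $(nY/c)^{1/a}$, and $l$ the odd integer nearest to $(n(Y+|X|)/c)^{1/a}$. Set $\omega=\mathrm{sgn}(X)\,\omega_{lk}$.

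Both indices are at most some $N\asymp n^{1/a}$. Each pair $(l,k)$ has probability $O(N^{-2})$, because $(X,Y)$ has bounded density and $Y\ge\eta$. By (W), for large $n$,

$$\omega=nX+O(n^{1-\sigma}),\qquad E_k\le3\eta n,\qquad \sigma=\min(\theta,1)/a .$$

Call a draw *good* if the lower bound in (D) holds with $\epsilon=\eta$. A draw is good with probability $1-o(1)$. For a good draw,

$$\mu(\{\omega\})\ge e^{-\tau|\omega|-C_0\eta n},$$

with $C_0$ independent of $\eta$.

Say that two draws *collide* if $|\omega-\omega'|\le N^{-A}$. By (R), two independent draws collide with probability $O(N^{-4})Q_N(N^{-A})=o(1/n)$.

Make $n+\lceil\eta n\rceil$ independent draws. The expected number that are bad or involved in a collision is $o(n)$. With probability $1-o(1)$, at least $n$ draws are therefore good and collision-free.

*Cost of the sample.* With $B=4\alpha+1$, define over all draws

$$\mathcal C=\sum_{i\ne j}\ln\frac{Bn}{\max(|\omega_i-\omega_j|,N^{-A})}+\sum_i\big(\tau|\omega_i|+C_0\eta n\big).$$

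Every term is non-negative for large $n$. When $|X_i-X_j|>n^{-\sigma/2}$, the logarithm equals $\ln(B/|X_i-X_j|)+o(1)$. The complementary event has probability $O(n^{-\sigma/2})$, and on it the logarithm is $O(\ln n)$. Hence

$$\langle\mathcal C\rangle\le n^2\big[\ln B-\mathcal E(\rho_\eta)+O(\eta)+o(1)\big].$$

By Markov's inequality, $\mathcal C\le(1+\eta)\langle\mathcal C\rangle$ with probability at least $\eta/(1+\eta)$. For large $n$, some outcome satisfies this bound and also contains $n$ good, collision-free draws.

Discarding the other draws only lowers $\mathcal C$, so (S5) gives $\ln D_n\ge n(n-1)\ln(Bn)-\mathcal C$. Thus

$$\liminf F_n\ge\mathcal E(\rho_\eta)+\tfrac32-O(\eta).$$

Letting $\eta\to0$ completes the proof. ∎

*Genericity of (R).* Shift each $E_k$ independently and uniformly within $[0,(k+1)^{-\kappa}]$, for any fixed $\kappa\ge0$. This preserves (W). Apart from $O(N^2)$ quadruples for which it vanishes identically, $\omega_{lk}-\omega_{l'k'}$ contains some shift with a non-zero integer coefficient. Its modulus is then at most $N^{-\kappa-6}$ with probability $O(N^{-6})$. A union bound and Borel–Cantelli give $Q_N(N^{-\kappa-6})=O(N^2)$ almost surely. This is (R) when $a<2$.

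## 3. Growth rate for sparse spectra

For a function $\phi_{lk}\ge0$, let $\mu^\phi$ be the measure with weights $w_{lk}e^{\phi_{lk}}$.

**Lemma 4.** *Suppose that the pairs with $w_{lk}>0$ and $\phi_{lk}<\Lambda$ realise at most $n/2$ distinct frequencies. Then $F_n(\mu)\le F_n(\mu^\phi)-\Lambda/2n$.*

*Proof.* Expand (S1) over $n$-tuples of pairs. A non-zero term has $n$ distinct frequencies, so $\sum\phi\ge n\Lambda/2$ on it. ∎

Let $a\ge2$. Take $\phi=\beta E_{\min}/2+s|\omega|$ with $0<s<\min(1,\tau)$. By (S3), $\mu^\phi$ has rate $\tau-s$. For $\Lambda\ge1$, the number of pairs with $\phi<\Lambda$ is at most

$$C_1\Lambda^{1/a}(\Lambda/s)^{1/a}\le C_1\Lambda/\sqrt s,$$

with $C_1$ independent of $s$. Choose $\Lambda=n\sqrt s/2C_1$. Lemmas 1 and 4 give

$$\limsup F_n(\mu)\le\ln\alpha+\ln\frac{\tau}{\tau-s}-\frac{\sqrt s}{4C_1}.$$

For small $s$ this is less than $\ln\alpha$. Since $|U_j|\le\sum_{m\le n}|u_m|$ for $j\le n$, Eq. (S2) proves the first claim of Theorem 1(ii).

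For the second claim, assign to each frequency the least $\bar E$ at which it occurs with non-zero weight. List the distinct frequencies $\omega_1,\omega_2,\dots$ so that these energies satisfy $e_1\le e_2\le\cdots$.

The polynomial $P=\prod_{j\le n}(\omega-\omega_j)$ vanishes on every weighted pair with $\bar E<e_{n+1}$. On the remaining pairs, $|P|\le(4\bar E)^n$. Since $\sum e^{-\epsilon\bar E}|O_{lk}|^2<\infty$,

$$h_n\le C_\epsilon\sup_{\bar E\ge e_{n+1}}(4\bar E)^{2n}e^{-(\beta-\epsilon)\bar E}.$$

If $e_n/n\to\infty$, the supremum is attained at the endpoint for large $n$. Hence

$$\ln\frac{n}{(b_1\cdots b_n)^{1/n}}\ge\Big(\frac\beta2-o(1)\Big)\frac{e_{n+1}}n.\tag{S6}$$

Only $O(e^{2/a})$ pairs have $\bar E\le e$, so $e_n\ge n^{a/2}/C$. This proves the claim for $a>2$. ∎

## 4. Matrix elements and resonances for anharmonic oscillators

Let $V$ be as in Theorem 2, shifted so that $V\ge0$. Let $p$ be its degree and $a=2p/(p+2)$, so $1<a<2$.

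We use the Bohr–Sommerfeld expansion [13]:

$$E_k=f(k)+O(k^{a-2}).$$

Here $f$ is a finite sum of powers of $k+\frac12$, with leading term $c(k+\frac12)^a$. For $V=x^p$ only the leading term is present. This gives (W).

*Upper bound in (D).* Multiply the eigenvalue equation by $V\psi_k$ and integrate:

$$\|V\psi_k\|^2\le E_k\langle V\rangle+\tfrac12\langle V''\rangle\le C(1+E_k)^2 .$$

Since $|O(x)|\le C(1+V)$, we have $|O_{lk}|\le C(1+\bar E)$.

*Lower bound in (D).* Take $l>k$ with $l-k$ odd and $l$ large. Put $E=E_l$, $M_j=\langle l|\hat x^j|k\rangle$ and

$$M_*=\max(|M_1|,|M_3|,\dots,|M_{p-3}|).$$

We show that $M_*\ge e^{-Cl\ln l}$. Recursions among the $M_j$ were used by Bachas to obtain upper bounds [14]. We use one to obtain a lower bound.

The product $\varrho=\psi_l\psi_k$ satisfies

$$\varrho''''=(W\varrho)''+(W\varrho')'-\omega^2\varrho,\qquad W=2V-E_l-E_k .$$

Integrating against a polynomial $q$ gives

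$$\langle l|\,q''''-2Wq''-2V'q'+\omega^2q\,|k\rangle=0 .$$

Take $q=x^j$ with $j$ odd. The highest moment that appears is $M_{j+p-2}$, with a coefficient of modulus $4j(j-1)+2pj\ge4j^2$. The other terms are lower odd moments, whose coefficients have total size $O(E^2+Ej^2+j^4)$. By induction,

$$|M_J|\le[C(E+J)]^J\,M_*\qquad(J\text{ odd}).\tag{S7}$$

It remains to find one large moment. Put $x_0=(2E)^{1/p}$, so that $V\ge3E/2$ for $|x|\ge x_0$. Let $\psi$ be either eigenfunction, with its sign chosen positive at $+\infty$. Since $\langle V\rangle\le E$, at least a third of $\int\psi^2$ lies in $[-x_0,x_0]$. So $|\psi|\ge(6x_0)^{-1/2}$ somewhere in that interval.

Set $\lambda=x_0^{p/2}$ and $R=(\psi'^2+\lambda^2\psi^2)^{1/2}$. On $|x|\le4x_0$, the eigenvalue equation gives $|(\ln R)'|\le C\lambda$. Hence $R\ge e^{-C\lambda x_0}$ there.

Beyond $x_0$, the function $\psi$ is positive, decreasing and convex. For $2x_0\le y\le2x_0+1$, it follows that

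$$\psi(y)\ge\psi(y+1)+|\psi'(y+1)|\ge R(y+1)/\lambda\ge e^{-C\lambda x_0}.$$

The integrand of $M_J$ is even, and it is positive beyond $x_0$. Thus

$$\tfrac12M_J\ge(2x_0)^Je^{-2C\lambda x_0}-x_0^J .$$

The right side exceeds one for some odd $J=O(\lambda x_0)=O(l)$. Equation (S7) then gives $M_*\ge e^{-Cl\ln l}$. This is $e^{-o(\bar E)}$, because $a>1$.

For $p=4$ we have $M_*=|x_{lk}|$, so (D) holds with $\gamma=0$.

For $p\ge6$, draw the coefficients of $\hat O$ uniformly from a cube. Then $|O_{lk}|\le l^{-4}M_*$ has probability $O(l^{-4})$, which is summable over pairs $k<l$. By Borel–Cantelli, (D) holds with $\gamma=0$ for almost every coefficient vector.

*Condition (R).* Let $K$ be the non-negative Fejér kernel whose Fourier transform is $\max(0,1-N|x|)$. For any set of indices, $\int|\sum_ke^{iE_kt}|^4K(t)\,dt$ is at most the number of quadruples with tolerance $1/N$. It is at least half the number with tolerance $1/2N$.

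By Minkowski's inequality, it therefore suffices to treat blocks $M\le k<2M$ with $M\le N$. We need the number of quadruples in a block to be $O(M^{4-a-\epsilon})$ for some $\epsilon>0$. Within a block we may replace $E_k$ by $f(k)$, if we enlarge the tolerance to $CM^{a-2}$.

For $V=x^p$ we use the theorem of Robert and Sargos [15]. For fixed $a\ne0,1$, the number of integer solutions in $(M,2M]^4$ of

$$|m_1^a+m_2^a-m_3^a-m_4^a|\le\Delta M^a$$

is $O_\epsilon(M^{2+\epsilon}+\Delta M^{4+\epsilon})$. Apply this to the integers $2k+1$, with $\Delta=O(M^{-2})$. The count is $O(M^{2+\epsilon})$, which suffices since $a<2$.

For $V=x^4+gx^2$ we have $a=4/3$ and $f''\asymp M^{-2/3}$. Let $S(t)=\sum_{M\le k<2M}e^{if(k)t}$. Van der Corput's second-derivative test [16] gives

$$|S(t)|\le C(t^{1/2}M^{2/3}+t^{-1/2}M^{1/3}),$$

and hence

$$|S|^4\le CtM^{4/3}|S|^2+C\min(M^4,t^{-2}M^{4/3}).$$

Take $t_0=M^{1/6}$. The values $f(k)$ are separated by at least one, so $\int_0^{t_0}|S|^2dt=O(t_0M)$ by the mean-value theorem for exponential sums [16]. Integrating $|S|^4$ against the weight $\max(0,1-|t|/t_0)$ bounds the number of quadruples with tolerance $1/t_0$ by

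$$\frac C{t_0}\int_0^{t_0}|S|^4dt=O(M^{8/3}/t_0+t_0M^{7/3})=O(M^{5/2}).$$

This suffices, since $1/t_0\ge CM^{-2/3}$ for large $M$ and $5/2<4-a=8/3$.

Theorem 2 now follows from Theorem 1(i). ∎

## 5. Lanczos coefficients for a particle in a box

Here $E_k=k^2$ for $k\ge1$. The matrix elements vanish for $l-k$ even, and for $l-k$ odd

$$|x_{lk}|=\frac{8lk}{\pi\omega^2}\ge\frac2{\pi\bar E^2}.$$

The frequencies are $\pm dr$, where $d=l-k$ and $r=l+k$ are odd and $d<r$. Also $\bar E=(d^2+r^2)/4$.

*Counting frequencies.* Let $\mathcal A(N,K)$ be the number of distinct products $dr$ of positive integers with $d\le N/K$ and $r\le N$. We use two results of Ford [17]:

- $\mathcal A(N,1)\asymp N^2/L(N)$.
- For large $y\le\sqrt x$, the number of integers up to $x$ with a divisor in $(y,2y]$ is $\asymp x/L(y)$.

Factors $d\le\sqrt N$ contribute at most $N^{3/2}$ products. Split the remaining range of $d$ dyadically, and apply the second result with $x=2yN$. This gives

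$$\mathcal A(N,K)\le\frac{CN^2}{KL(N)}\qquad(N\ge N_0(K)),\tag{S8}$$

with $C$ absolute.

Let $\mathcal A_{\rm odd}(N)$ count the products with both factors odd and at most $N$. Separating products according to whether $2^\nu$ divides them gives

$$\mathcal A(N,1)\le\nu\,\mathcal A_{\rm odd}(N)+\mathcal A(N,2^{\nu/2}).$$

For a large fixed $\nu$, Eq. (S8) shows that $\mathcal A_{\rm odd}(N)\asymp N^2/L(N)$. The $O(N)$ products with $d=r$ are negligible.

Since $r^2/4\le\bar E\le r^2/2$, the number of distinct frequencies occurring with $\bar E\le e$ is $\asymp e/L(e)$. In the notation of Section 3, $e_n\asymp nL(n)$.

*Geometric mean.* Every monic $P$ of degree $n$ satisfies the interpolation identity

$$1=\sum_{j=1}^{n+1}\frac{P(\omega_j)}{\prod_{i\ne j}(\omega_j-\omega_i)} .$$

The $\omega_j$ are distinct integers, so each denominator has modulus at least $n!/2^n$. The Cauchy–Schwarz inequality gives

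$$h_n\ge\frac{(n!)^2}{4^n(n+1)}\min_{j\le n+1}\mu(\{\omega_j\})\ge\frac{(n!)^2\,e^{-\beta e_{n+1}}}{C\,4^n(n+1)\,e_{n+1}^4}.$$

Combining this with (S6),

$$\ln\frac{n}{(b_1\cdots b_n)^{1/n}}=\Big(\frac\beta2+o(1)\Big)\frac{e_{n+1}}n\asymp L(n).$$

It also follows that $F_n(\mu)\ge-C_2L(n)$ for large $n$.

*Arithmetic mean.* Apply (S4) with $s=\beta/4$. Lemma 1 bounds $F_n(e^{s|\omega|}\mu)$ above by a constant, so $T_n=O(n^2L(n))$.

For the reverse bound, fix a large $s>0$. Apply Lemma 4 to the measure $e^{-s|\omega|}\mu$, with $\phi=\beta\bar E/2+s|\omega|$. The reweighted measure is the box measure at inverse temperature $\beta/2$, whose $F_n$ is bounded above by Lemma 1.

If $\phi<\Lambda$, then $r^2<8\Lambda/\beta$ and $d^2<\Lambda/s$. By (S8), with $K=\sqrt{8s/\beta}$, such pairs realise at most $C\Lambda/(\sqrt s\,L(\Lambda))$ frequencies for large $\Lambda$. We may therefore take $\Lambda=2c_0\sqrt s\,nL(n)$, with $c_0>0$ independent of $s$. This gives

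$$F_n(e^{-s|\omega|}\mu)\le-c_0\sqrt s\,L(n)+O(1).$$

Using (S4) with $-s$ in place of $s$,

$$sT_n\ge\big(c_0\sqrt s-C_2-o(1)\big)\,n^2L(n).$$

Choose $s$ with $c_0\sqrt s>C_2$. Then $T_n\asymp n^2L(n)$, and the first part of (S4) gives $\sum_{m\le n}b_m\asymp n^2L(n)$. This proves Theorem 3. ∎

## References

[1] M. Srednicki, Phys. Rev. E **50**, 888 (1994); L. D'Alessio, Y. Kafri, A. Polkovnikov and M. Rigol, Adv. Phys. **65**, 239 (2016).

[2] D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi and E. Altman, Phys. Rev. X **9**, 041017 (2019); A. Avdoshkin and A. Dymarsky, Phys. Rev. Research **2**, 043234 (2020).

[3] V. G. Sadhasivam, J. M. Rost and S. C. Althorpe, arXiv:2511.02800.

[4] H. A. Camargo, V. Jahnke, H.-S. Jeong, K.-Y. Kim and M. Nishida, arXiv:2306.11632.

[5] D. S. Lubinsky, H. N. Mhaskar and E. B. Saff, Constr. Approx. **4**, 65 (1988).

[6] J. Murugan, H. J. R. Van Zyl and M. Watanabe, arXiv:2608.07258, and references therein.

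[7] A. Avdoshkin, A. Dymarsky and M. Smolkin, arXiv:2212.14429.

[8] *Lanczos Coefficients: Precision Numerics and Perturbation Theory*, arXiv:2612.37370.

[9] E. A. Rakhmanov, Sb. Math. **187**, 1213 (1996); A. B. J. Kuijlaars and W. Van Assche, Proc. London Math. Soc. **79**, 191 (1999).

[10] G. Szegő, *Orthogonal Polynomials* (AMS, 1975), Chs. II and III.

[11] B. Simon, J. Approx. Theory **156**, 142 (2009).

[12] H. N. Mhaskar and E. B. Saff, Trans. Amer. Math. Soc. **285**, 203 (1984).

[13] E. C. Titchmarsh, *Eigenfunction Expansions*, Part I (Oxford, 1962), Ch. VII; B. Helffer and D. Robert, Duke Math. J. **49**, 853 (1982).

[14] C. Bachas, Nucl. Phys. B **377**, 622 (1992).

[15] O. Robert and P. Sargos, J. Reine Angew. Math. **591**, 1 (2006), Theorem 2.

[16] S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge, 1991), Theorem 2.2; H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. **8**, 73 (1974).

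[17] K. Ford, Ann. of Math. **168**, 367 (2008).
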